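\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\def\R{\mathbb{R}}
\def\la{\lambda}
\def\Om{\Omega}
\def\eps{\varepsilon}
\def\A{\mathcal{A}}
\def\hull{\mathrm{hull}}

\title[Loss of convexity for low eigenvalues]{A direct proof of the loss of convexity\\ for convex combinations of low eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazzoleni and Zucco proved that the open sets of unit measure minimizing $t\la_1+(1-t)\la_2$ are not convex when $t$ is below a positive threshold, which they estimated in the plane. We give a short proof based on the P\'olya-Szeg\"o inequality and on a mean value inequality. It needs no compactness argument, no equality case and no quantitative isoperimetric inequality, and it bounds the threshold explicitly in every dimension. We also give elementary proofs of their two companion results: the mobile minimizes the Fraenkel 2-asymmetry among planar convex sets, and the ball minimizes none of the convex combinations.
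\end{abstract}

\maketitle

\paragraph{\textbf{Keywords:}} Dirichlet eigenvalues, convex sets, spherical means, Fraenkel asymmetry.

\smallskip
\paragraph{\textbf{Mathematics Subject Classification:}} 35P15, 49Q10, 52A40.

\section{Introduction}

Let $N\geq2$, and let $\la_1(\Om)\leq\la_2(\Om)$ be the two lowest Dirichlet eigenvalues of an open set $\Om\subset\R^N$ of unit measure. The shapes which minimize them are classical. By the \emph{Faber-Krahn inequality},
\begin{equation}\label{FK}
\la_1(\Om)\geq\la_1(B),
\end{equation}
where $B$ is a ball of unit measure. By the \emph{Krahn-Szeg\"o inequality}, $\la_2$ is least for two disjoint balls $B_-,B_+$ of measure $1/2$, for which
\begin{equation}\label{two}
\la_1(B_-\cup B_+)=\la_2(B_-\cup B_+)=2^{2/N}\la_1(B).
\end{equation}
Wolf and Keller \cite{WK} linked the two problems by considering, for $t\in(0,1)$,
\begin{equation}\label{P}
\min\big\{F_t(\Om):=t\la_1(\Om)+(1-t)\la_2(\Om)\;:\;\Om\subset\R^N\text{ open},\ |\Om|=1\big\}.
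\end{equation}
Henrot \cite[Open Problem 21]{H} asked for which $t$ the minimizers are convex, and planar computations \cite{OK} suggest a transition at $t=1/2$. Mazzoleni and Zucco proved that convexity fails for small $t$ \cite[Theorem 1.2 and Corollary 3.3]{MZ}. Our aim is to give a simpler proof of their theorem, in the following slightly stronger form. Set
\[
\Lambda:=\inf\big\{\la_2(\Om)\;:\;\Om\subset\R^N\text{ open and convex},\ |\Om|=1\big\}.
\]

\begin{theorem}\label{teo.1}
No convex set is a minimizer in \eqref{P} if $0<t<T$, where
\begin{equation}\label{T}
T:=1-\frac{(2^{2/N}-1)\la_1(B)}{\Lambda-\la_1(B)}\ \geq\ 1-\frac{2^{2/N}-1}{(2+\delta_N)^{2/N}-1}\ >0
\end{equation}
and $\delta_N>0$ is the explicit constant defined in \eqref{kappa}. If $N=2$, then $T>10^{-12}$.
\end{theorem}

The threshold $T$ is the one of \cite{MZ}, and the whole difficulty is to show that $\Lambda>2^{2/N}\la_1(B)$. In \cite{MZ} this comes from two quoted results: the infimum $\Lambda$ is attained \cite{HO}, and only pairs of balls give equality in the Krahn-Szeg\"o inequality. That argument yields no number. To reach the planar lower bound $1.192\cdot10^{-14}$ for $T$, the authors solve a minimization problem for the Fraenkel 2-asymmetry and trace the constants through the stability proofs of Bhattacharya \cite{Bh} and of Brasco and Pratelli \cite{BP}. Sharper stability theorems are now available \cite{AKN,GMR,ZZ}, but their proofs are much longer still.

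We use none of these results, nor the existence or the connectedness of minimizers. If $\la_2(\Om)$ is close to $2^{2/N}\la_1(B)$, we show directly that each nodal part of a second eigenfunction is close to the eigenfunction of a ball \emph{centered at its maximum point}. A convex $\Om$ must then contain a stadium of measure larger than $|\Om|$. Apart from basic properties of eigenfunctions, the only tool is the one behind \eqref{FK}, the \emph{P\'olya-Szeg\"o inequality} (see \cite[Chapter 2]{H}): if $u\in H^1(\R^N)$ is nonnegative with compact support, its radially decreasing equimeasurable rearrangement $u^*$ belongs to $H^1(\R^N)$ and
\begin{equation}\label{PS}
\int|\nabla u^*|^2\leq\int|\nabla u|^2.
\end{equation}

The ingredients have precedents. Comparing an eigenfunction with that of the ball having the same eigenvalue is Chiti's method \cite{C}. The mean value inequality for a solution extended by zero is standard, and is used for spectral stability in \cite{dV}. Controlling the distance from an optimizer through the maximum of the function is an idea found in the work of G\'omez, Guerra, Ramos and Tilli on the short-time Fourier transform \cite{GGRT}. Our Lemma~\ref{lem} is a weak but elementary form of the eigenfunction stability theorem of Allen, Kriventsov and Neumayer \cite{AKN}. Finally, the disjointness of the nodal sets serves to separate the two balls also in \cite{BP} and, in a way closer to ours, in \cite{ZZ}.

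\smallskip
At the other end of the range of $t$ there is the following result \cite[Theorem~1.3]{MZ}, which in the plane goes back to \cite{WK}.

\begin{theorem}\label{teo.2}
There is no $t\in(0,1)$ for which $B$ is a minimizer in \eqref{P}.
\end{theorem}

The proof in \cite{MZ} uses shape derivatives of multiple eigenvalues and Serrin's symmetry theorem. For this statement, two test functions on an ellipsoid suffice.

\smallskip
Section~\ref{sec.fras} contains a short proof of the inequality of \cite{MZ} for the Fraenkel 2-asymmetry. It is not used afterwards, and the reader interested in Theorems~\ref{teo.1} and~\ref{teo.2} can go straight to Section~\ref{sec.comb}. The planar constant is evaluated in the Appendix.

\smallskip
\paragraph{\textbf{Notation}} We write $U$ for the open ball of radius one centered at the origin, $\omega_N$ for its measure, $\|\cdot\|$ for the norm of $L^2(\R^N)$ and $\hull(\cdot)$ for the convex hull. Functions in $H^1_0$ are extended by zero, and radial functions are identified with their profiles.

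\section{The Fraenkel 2-asymmetry of planar convex sets}\label{sec.fras}

For a bounded open set $\Om\subset\R^2$ of unit area, the \emph{Fraenkel 2-asymmetry} $\A_2(\Om)$ is the minimum of
\[
|\Om\triangle D|=2|\Om\setminus D|=2|D\setminus\Om|
\]
over all unions $D$ of two disjoint open discs of radius $a:=(2\pi)^{-1/2}$. Let $\Theta$ be the union with centers $(\pm a,0)$.

\begin{defin}[\cite{MZ}]
The \emph{mobile} is the set $M:=\hull(\Theta)\cap\{|y|<h\}$, where $h\in(0,a)$ is determined by $|M|=1$.
\end{defin}

Since $M$ lies in a rectangle with sides $4a$ and $2h$, we have $8ah\geq1=2\pi a^2$, and so $a<2h$. The next result is \cite[Theorem 2.4]{MZ}, where it is proved by successive deformations of an optimal set. We simply pair the vertical sections.

\begin{theorem}
If $\Om\subset\R^2$ is open and convex with $|\Om|=1$, then $\A_2(\Om)\geq\A_2(M)=|M\triangle\Theta|$, with equality only if $\Om$ is congruent to $M$.
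\end{theorem}

\begin{proof}
Let $D$ be any admissible union. After a rigid motion its centers are $(\pm d,0)$, with $d\geq a$. Put $m:=|M\setminus\Theta|=|\Theta\setminus M|$. It is enough to show that $|\Om\setminus D|=|D\setminus\Om|\geq m$, with equality only if $\Om=M$.

Let $f(x)$ and $g(x)$ be the lengths of the vertical sections of $\Om$ and $D$. The function $f$ is concave on the open interval $\{f>0\}$. The function $g$ is even, and exceeds $2h$ exactly for $b<|x|<c$, where $b:=d-\sqrt{a^2-h^2}>0$ and $c:=d+\sqrt{a^2-h^2}$. The two expressions for $m$ give
\begin{equation}\label{m}
\int_{-b}^b(2h-g)\,dx=m+4h(d-a),\qquad \int_b^c(2g-4h)\,dx=m.
\end{equation}
Call $x$ \emph{wide} if $f(x)>0$, $f(-x)>0$ and $f(x)+f(-x)\geq4h$.

\smallskip
\emph{i) No point of $(b,c)$ is wide.} For $x\in(b,c)$, the set $\Om$ covers a total length less than $4h$ of the two sections of $D$ at $\pm x$. Indeed, either $f(x)+f(-x)<4h$, or $\Om$ misses one of the sections and covers at most $2a<4h$. By \eqref{m}, $|D\setminus\Om|>m$.

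\smallskip
\emph{ii) Some $x_0\in(b,c)$ is wide.} The function $f(x)+f(-x)$ is even and concave on $[-x_0,x_0]$, hence at least $4h$ there. By \eqref{m},
\[
|\Om\setminus D|\geq\int_{-b}^b(f-g)\,dx\geq\int_{-b}^b(2h-g)\,dx\geq m.
\]
If equality holds throughout, then $D=\Theta$, $f(0)=2h$, and the open set $\Om\cap\{|x|>b\}$ lies in $\overline\Theta$. By continuity, the sections of $\Om$ at $\pm b$ lie in $[-h,h]$. Their lengths add up to at least $4h$, so both equal $(-h,h)$. Thus $\Om$ contains $[-b,b]\times(-h,h)$. As $f(0)=2h$, the points $(0,\pm h)$ are on $\partial\Om$, and the supporting lines there must be horizontal. Hence $\Om\subseteq\overline M$, and $\Om=M$ because both are open convex sets of unit area.
\end{proof}

\section{Minimizers of the convex combinations}\label{sec.comb}

\subsection{A comparison with the ball}

Let $\la:=\la_1(U)$, and let $z$ be the first eigenfunction of $U$ with $z(0)=1$. It is radial and decreasing. Integrating $-\Delta z\leq\la$ gives
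\begin{equation}\label{z}
z(s)\geq1-\frac{\la s^2}{2N}\qquad(0\leq s\leq1),
\end{equation}
and in particular $\la\geq2N$. For $\eps\in(0,1/2]$ we set
\begin{equation}\label{delta}
r:=\sqrt{\frac{N\eps}{4\la}}<1,\qquad G:=\frac{\la}{N}\int_r^1s^{1-N}\,ds,\qquad \delta(\eps):=\frac{\eps^2}{36(1+G)}.
\end{equation}

\begin{lemma}\label{lem}
Let $u\in H^1(\R^N)$ be continuous with compact support, and let $0\leq u\leq u(0)=1$. Assume that $\|\nabla u\|^2=\la\|u\|^2$ and that $\Delta u+\la u\geq0$ in $\R^N$ in the sense of distributions. If $|\{u>0\}|\leq(1+\delta(\eps))\,\omega_N$, then
\[
\|u-z\|^2\ \leq\ \|u\|^2-\|z\|^2\ <\ \eps\|z\|^2.
\]
\end{lemma}

\begin{proof}
\emph{i) The first inequality.} Let $\bar u(s)$ be the mean of $u$ on the sphere $\{|x|=s\}$. If $u$ is smooth, then on $(0,1)$
\[
\big(s^{N-1}(\bar u'z-\bar uz')\big)'=s^{N-1}z\,(\Delta\bar u+\la\bar u)\geq0.
\]
Hence $\bar u/z$ is nondecreasing, and $\bar u\geq u(0)z$. Mollification preserves the inequality $\Delta u+\la u\geq0$, so the same conclusion holds for continuous $u$. Thus $\int uz\geq\int z^2$, which is the first inequality.

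\smallskip
\emph{ii) The second inequality.} Write $\delta=\delta(\eps)$, $R:=(1+\delta)^{1/N}$ and $v(x):=u^*(Rx)$. Then $v\in H^1_0(U)$ is radial, $0\leq v\leq1$ and $\|u\|^2=(1+\delta)\|v\|^2$. With $\varphi:=v/z$ we have
\[
\int_Uz^2|\nabla\varphi|^2\leq\|\nabla v\|^2-\la\|v\|^2\leq(R^2-1)\la\|v\|^2\leq\delta\la\|v\|^2.
\]
The first step is an identity for functions in $C_c^\infty(U)$, by integration by parts, and passes to $H^1_0(U)$ by Fatou's lemma. The second step is \eqref{PS}. The Cauchy-Schwarz inequality now gives
\[
\Big(\int_r^1z|\varphi'|\,ds\Big)^2\leq\frac{\delta\la\|v\|^2}{N\omega_N}\int_r^1s^{1-N}ds=\frac{\delta G\|v\|^2}{\omega_N}\leq\frac{\eps^2\|v\|^2}{36\,\omega_N}.
\]
Since $z$ is decreasing and $v(r)\leq1$, for $r<s<1$ we obtain
\[
v(s)=z(s)\Big(\varphi(r)+\int_r^s\varphi'\Big)\leq\frac{z(s)}{z(r)}+\frac{\eps\|v\|}{6\sqrt{\omega_N}}.
\]
This bound also holds for $s\leq r$, because $v\leq1$. Taking norms in $L^2(U)$ yields $\|v\|\leq\|z\|/z(r)+\eps\|v\|/6$. By \eqref{z} and \eqref{delta}, $z(r)\geq1-\eps/8$ and $\delta\leq\eps/72$. Therefore
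\[
\frac{\|z\|}{\|u\|}\geq\frac{(1-\eps/8)(1-\eps/6)}{\sqrt{1+\delta}}\geq1-\frac\eps8-\frac\eps6-\frac\delta2\geq1-\frac\eps3>\frac1{\sqrt{1+\eps}},
\]
where the last step uses $\eps\leq1/2$.
\end{proof}

\subsection{Loss of convexity}

We choose for $\eps$ the fraction of the mass of $z^2$ carried by a fixed cap of $U$:
\begin{equation}\label{kappa}
\rho:=\Big(\frac89\Big)^{1/N},\qquad\kappa:=\frac1{\|z\|^2}\int_{\{x_1>\rho\}}z^2\in\Big(0,\frac12\Big),\qquad\delta_N:=\delta(\kappa)<\frac1{144}.
\end{equation}

\begin{prop}\label{gap}
For every $N\geq2$ we have $\Lambda\geq(2+\delta_N)^{2/N}\la_1(B)$.
\end{prop}

\begin{proof}
By scaling, we must show that an open convex set $\Om$ with $\la_2(\Om)=\la$ cannot satisfy $|\Om|<(2+\delta_N)\omega_N$. Suppose that it does, and let $w$ be a second eigenfunction. Since $\Om$ is bounded and convex, $w$ is continuous on $\R^N$ and changes sign. Put $w_\pm:=\max\{\pm w,0\}$ and $\Om_\pm:=\{w_\pm>0\}$. Let $p_\pm$ be a maximum point of $w_\pm$, and set $z_\pm:=z(\cdot-p_\pm)$.

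Testing the equation with $w_\pm$ gives $\|\nabla w_\pm\|^2=\la\|w_\pm\|^2$. By \eqref{FK} both $\Om_-$ and $\Om_+$ have measure at least $\omega_N$, hence both have measure less than $(1+\delta_N)\omega_N$. Moreover $\Delta w_\pm+\la w_\pm\geq0$ in $\R^N$. Indeed, let $\Phi$ be smooth and convex, with $0\leq\Phi'\leq1$ and $\Phi=0$ near $(-\infty,0]$. Then $\Phi(\pm w)\in C^\infty_c(\Om)$ and $\Delta\Phi(\pm w)\geq-\la w_\pm$, and we let $\Phi(s)$ tend to $\max\{s,0\}$.

Thus Lemma~\ref{lem} applies to $w_\pm(p_\pm+\cdot)/w_\pm(p_\pm)$ with $\eps=\kappa$. As $w_\pm$ vanishes outside $\Om_\pm$, it gives
\begin{equation}\label{cap}
\int_{\R^N\setminus\Om_\pm}z_\pm^2<\int_{\{x_1>\rho\}}z^2.
\end{equation}
This has two consequences.

\smallskip
\emph{i) The open balls of radius $\rho$ centered at $p_\pm$ lie in $\Om$.} Otherwise, by convexity, a half-space at distance less than $\rho$ from $p_+$ or from $p_-$ would be disjoint from $\Om$, against \eqref{cap}.

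\smallskip
\emph{ii) The distance $L:=|p_+-p_-|$ exceeds $2\rho$.} Indeed, every point lies outside $\Om_+$ or outside $\Om_-$, so \eqref{cap} yields
\[
2\int_{\{x_1>L/2\}}z^2=\int_{\R^N}\min\{z_+^2,z_-^2\}<2\int_{\{x_1>\rho\}}z^2.
\]

\smallskip
Now $\Om$ contains the convex hull of the two balls in i). Since $\omega_N/\omega_{N-1}=\int_{-1}^1(1-s^2)^{(N-1)/2}ds\leq\pi/2$, we conclude that
\[
|\Om|\geq(\omega_N+2\omega_{N-1})\rho^N\geq\frac89\Big(1+\frac4\pi\Big)\omega_N>2.02\,\omega_N>(2+\delta_N)\omega_N,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo.1}]
The inequality in \eqref{T} is Proposition~\ref{gap}. Let $\Om$ be open and convex with $|\Om|=1$, and let $0<t<T$. By \eqref{FK} and \eqref{two},
\[
F_t(\Om)\geq\la_1(B)+(1-t)\big(\Lambda-\la_1(B)\big)>2^{2/N}\la_1(B)=F_t(B_-\cup B_+).
\]
Hence $\Om$ is not a minimizer. The numerical bound for $N=2$ is checked in the Appendix.
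\end{proof}

\subsection{The ball is not optimal}

We use the classical device of transplanting eigenfunctions by a linear map (see \cite{PSch}).

\begin{proof}[Proof of Theorem~\ref{teo.2}]
Center $B$ at the origin. Let $u_1$ be its radial first eigenfunction, and let $u_2=x_1\psi(|x|)$ be a second one. Put $\theta_i:=\|\partial_1u_i\|^2/\|\nabla u_i\|^2$. Clearly $\theta_1=1/N$. The Fourier transform of $u_2$ is $\xi_1$ times a radial function, so by Plancherel's theorem
\[
\theta_2=\frac{\int_{\partial U}\xi_1^4\,d\sigma}{\int_{\partial U}\xi_1^2\,d\sigma}=\frac3{N+2}>\frac1N.
\]
For $s>0$, the functions $u_i(\sqrt s\,x_1,x_2,\dots,x_N)$ belong to $H^1_0$ of an ellipsoid of measure $s^{-1/2}$, and their Rayleigh quotients are $\la_i(B)(1+(s-1)\theta_i)$. They have opposite parity in $x_1$, so they are orthogonal in $L^2$, and so are their gradients. For $s$ near $1$ the second quotient is the larger one, and by the min-max principle the two quotients bound the first two eigenvalues from above. If $E_s$ is the ellipsoid rescaled to unit measure, we get
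\[
F_t(E_s)\leq s^{-1/N}\Big[t\la_1(B)\big(1+(s-1)\theta_1\big)+(1-t)\la_2(B)\big(1+(s-1)\theta_2\big)\Big].
\]
At $s=1$ the right-hand side equals $F_t(B)$, and its derivative is $(1-t)\la_2(B)(\theta_2-1/N)>0$. Therefore $F_t(E_s)<F_t(B)$ for $s$ slightly less than $1$.
\end{proof}

\section{Appendix: the constant in the plane}

Let $N=2$. Then $z(s)=J_0(js)$, where $j=2.404\ldots$ is the first zero of $J_0$. Moreover $\la=j^2=5.783\ldots$, $\|z\|^2=\pi J_1(j)^2$ and $\rho=0.9428\ldots$.

The function $J_1$ decreases on $[2,j]$ and $j\rho>2$. Since $z'(s)=-jJ_1(js)$, it follows that $z(s)\geq jJ_1(j)(1-s)$ on $[\rho,1]$. The circle of radius $s>\rho$ meets $\{x_1>\rho\}$ in an arc of length $2s\arccos(\rho/s)\geq2\sqrt{2\rho(s-\rho)}$, where we used $\cos\alpha\geq1-\alpha^2/2$. Hence
\[
\kappa\geq\frac{2j^2}{\pi}\sqrt{2\rho}\int_\rho^1(1-s)^2\sqrt{s-\rho}\,ds=\frac{2j^2}{\pi}\cdot\sqrt{2\rho}\cdot\frac{16}{105}\cdot(1-\rho)^{7/2}.
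\]
The four factors exceed $3.68$, $1.37$, $0.15$ and $4.4\cdot10^{-5}$, so $\kappa>3\cdot10^{-5}$. Taking $\eps=\kappa$ in \eqref{delta} gives $r>10^{-3}$ and $G=\frac\la2\log\frac1r<21$. Consequently
\[
\delta_2>\frac{9\cdot10^{-10}}{36\cdot22}>1.1\cdot10^{-12},\qquad T\geq\frac{\delta_2}{1+\delta_2}>10^{-12}.
\]
We have not tried to optimize this bound. Like the one in \cite{MZ}, it is far from the value $1/2$ at which convexity is expected to be lost.

\end{document}
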